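\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry,mathrsfs}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\REnd}{REnd}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Cok}{Cok}
\DeclareMathOperator{\gldim}{gl.dim}
\DeclareMathOperator{\repdim}{rep.dim}
\DeclareMathOperator{\md}{mod}
\DeclareMathOperator{\coh}{coh}
\DeclareMathOperator{\CM}{CM}
\DeclareMathOperator{\sCM}{\underline{CM}}
\DeclareMathOperator{\sg}{sg}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\thick}{thick}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\sgn}{sgn}
\def\lotimes{\otimes^{\mathrm{L}}}
\def\Db{\mathrm{D^b}}
\def\rD{\mathrm{D}}
\def\B{\mathscr{B}}
\def\C{\mathscr{C}}
\def\cH{\mathscr{H}}
\def\cO{\mathscr{O}}
\def\T{\mathscr{T}}
\def\U{\mathscr{U}}
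\def\La{\Lambda}
\def\Ga{\Gamma}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\PP{\mathbb{P}}
\def\XX{\mathbb{X}}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Ex}[Thm]{Example}
\numberwithin{equation}{section}

\title[Singularity categories without connective resolutions]{Singularity categories without connective resolutions and infinite Cohen-Macaulay representation dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We show that Iyama's theorem on the finiteness of representation dimension fails for Cohen-Macaulay modules. Let $k$ be a field of characteristic not $2$ which has a Galois extension with group $S_3$, for example $\Q$ or $\mathbb{C}(t)$. We construct a finite dimensional Iwanaga-Gorenstein $k$-algebra over which every Cohen-Macaulay generator has an endomorphism algebra of infinite global dimension. Moreover, the truncated derived endomorphism algebra of every non-zero object in its singularity category has infinite global dimension, so that no object gives a connective resolution.

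This singularity category is an orbit category of a non-commutative elliptic curve. The curve has no exceptional sheaves, but it acquires tilting bundles over a quadratic and over a cubic extension. We use these to embed its derived category into that of a finite dimensional algebra.

In the positive direction, we prove that the finiteness theorem does hold for Cohen-Macaulay modules when the self-injective dimension is at most two.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
Endomorphism algebras of finite global dimension have been used to study module categories since Auslander introduced the representation dimension \cite{Au}. The basic existence result is due to Iyama \cite{Iy}: every module over an artin algebra is a direct summand of a module whose endomorphism algebra has finite global dimension. Hanihara \cite{H} recently extended this to the bounded derived category of a proper connective dg algebra, and introduced connective resolutions of dg categories as a framework for such results.

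For a Gorenstein ring the natural category to resolve is that of Cohen-Macaulay modules, or its stable category, the singularity category. In positive Krull dimension this is not always possible \cite{DITV}, \cite[Remark 2.5]{IKWY}. The obstruction there is the size of the Grothendieck group, and it already prevents a resolution of the category of all modules. Over a finite dimensional algebra there is no such obstruction, and in view of Iyama's theorem one expects that a resolution always exists. The aim of this paper is to show that it does not.

\subsection{Representation dimension of Cohen-Macaulay modules}
Let $\La$ be a finite dimensional algebra which is {\it Iwanaga-Gorenstein}, that is, of finite self-injective dimension on each side. We write $\CM\La$ for the category of $X\in\md\La$ such that $\Ext^i_\La(X,\La)=0$ for all $i>0$, and put
\[ \repdim(\CM\La)=\inf\{\gldim\End_\La(M)\mid M\in\CM\La,\ \La\in\add M\}. \]
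For a non-semisimple self-injective algebra this is Auslander's representation dimension. It is finite precisely when the Frobenius category $\CM\La$ has a non-commutative resolution in the sense of \cite{IKWY}. Our main result is the following.

\begin{Thm}[=\,\ref{main}]\label{intro-main}
Let $k$ be a field of characteristic not $2$ which has a Galois extension with group $S_3$. Then there is a finite dimensional Iwanaga-Gorenstein $k$-algebra $\La$ with the following properties.
\begin{enumerate}
\item $\repdim(\CM\La)=\infty$.
\item For every non-zero object $M$ of the singularity category $\sg\La$, the truncated derived endomorphism algebra $\REnd_{\sg\La}(M)^{\leq0}$ has infinite global dimension.
\item There are a quadratic and a cubic extension $F/k$ such that $\repdim(\CM(\La\otimes_kF))<\infty$.
\end{enumerate}
\end{Thm}

Every number field satisfies the assumption, and so does $\mathbb{C}(t)$. To our knowledge this is the first example of an Iwanaga-Gorenstein artin algebra satisfying (1). By (3), finiteness does not descend even from a pair of extensions of coprime degree. The next result shows that an example must have self-injective dimension at least $3$.

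\begin{Thm}[=\,\ref{two}]
Let $\La$ be an artin algebra of self-injective dimension at most $2$ on each side. Then every $M\in\CM\La$ is a direct summand of some $N\in\CM\La$ such that $\gldim\End_\La(N)<\infty$.
\end{Thm}

We have not determined the least self-injective dimension of an example. Our method needs a field which is not algebraically closed, and we do not know if (1) can occur over an algebraically closed field.

\subsection{Connective resolutions}
Following \cite[Definition 5.1]{H}, an object $M$ of a pretriangulated dg category $\C$ {\it gives a connective resolution} if $\Ga=\REnd_\C(M)^{\leq0}$ has finite global dimension and $\Ga\to\C$ is a localization. For every finite dimensional algebra $\La$, such an object exists in $\Db(\md\La)$ by \cite[Corollary 6.5]{H}. By \ref{intro-main}(2) it need not exist in the Verdier quotient $\sg\La$.

This corrects a point in \cite[Corollary 6.11]{H}. There $\sg\La$ is realized as the cosingularity category of a smooth connective dg algebra, and it is concluded that this dg algebra is a connective resolution of $\sg\La$. The realization is not affected by our result. The conclusion is false for the definition above: for our algebra over $\Q$, no such dg algebra is the truncated derived endomorphism algebra of an object of $\sg\La$.

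Connective resolutions do not pass to semi-orthogonal components either.
\begin{Thm}[=\,\ref{adm}]
For $k$ as in \ref{intro-main}, there is a finite dimensional $k$-algebra $A$ of finite global dimension and an admissible subcategory of $\Db(\md A)$ in which no object gives a connective resolution.
\end{Thm}

\subsection{The construction}
The obstruction is elementary. If $M$ is invariant under the Auslander-Reiten translation $\tau$, then only the objects of $\add M$ have a finite resolution by $M$ (\ref{obs}). We therefore look for an algebra with infinitely many indecomposable Cohen-Macaulay modules, all of them $\tau$-invariant in the stable category. Sheaves on an elliptic curve behave in this way, and we realize a twisted version of them.

\begin{Thm}[=\,\ref{orbit}, \ref{inv}]
The singularity category of the algebra in \ref{intro-main} is the orbit category $\Db(\cH)/(n)[3]$ for some $n>0$, where $\cH$ is the category of coherent modules over a maximal quaternion order on $\PP^1_k$. Each of its objects is $\tau$-invariant.
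\end{Thm}

The category $\cH$ is a non-commutative elliptic curve in the sense of Kussin \cite{Kus}. Its quaternion algebra is that of the stably rational, non-rational surface of \cite{BCSS}, whose derived category is discussed in \cite{ESS}. This surface suggested our choice, but it is not used in the proofs.

The main step is to embed $\Db(\cH)$ into the derived category of a finite dimensional algebra (\ref{emb}). The curve $\cH$ has tilting bundles over a quadratic and over a cubic extension of $k$. We construct a triangular algebra whose simple modules have these two fields as endomorphism rings, but which has an exceptional module with endomorphism ring $k$ (\ref{G}). Tensoring $\cH$ with this algebra produces a tilting object. The exceptional module is similar to the one over Bondal's quiver \cite{Kuz}, and we refer to \cite{Ef} for a general $K$-theoretic approach to embeddings of this kind. Finally, we obtain $\La$ as a trivial extension by using a theorem of Minamoto and Yamaura \cite{MY}.

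\section{Preliminaries}
Modules are right modules unless stated otherwise, and $D=\Hom_k(-,k)$. For an Iwanaga-Gorenstein algebra $\La$ we identify $\sg\La=\Db(\md\La)/\per\La$ with the stable category $\sCM\La$ \cite{Bu}. In this section $\T$ is a $k$-linear, $\Hom$-finite, Krull-Schmidt triangulated category.

\subsection{Resolutions and global dimension}
\begin{Def}
Let $M,X\in\T$. An {\it $M$-resolution} of $X$ is a sequence of triangles
\[ X_{i+1}\longrightarrow M_i\longrightarrow X_i\longrightarrow X_{i+1}[1] \qquad (i\geq0) \]
in which $X_0=X$ and each $M_i\to X_i$ is a right $\add M$-approximation. It is {\it minimal} if these approximations are right minimal. It has {\it length at most $m$} if $X_m\in\add M$, and it is {\it finite} if this holds for some $m$.
\end{Def}
The objects $X_i$ are unique up to summands in $\add M$, so the length does not depend on any choice.

\begin{Lem}\label{classical}
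Let $\La$ be a finite dimensional Iwanaga-Gorenstein algebra, and let $M\in\CM\La$ satisfy $\La\in\add M$. Then $\gldim\End_\La(M)<\infty$ if and only if there is $m$ such that every object of $\sCM\La$ has an $M$-resolution of length at most $m$.
\end{Lem}
\begin{proof}
For $X\in\md\La$, right $\add M$-approximations give exact sequences $0\to X_{i+1}\to M_i\to X_i\to0$ with $X_0=X$. They yield a projective resolution of $\Hom_\La(M,X)$ over $\End_\La(M)$, so this module has projective dimension at most $m$ if and only if $X_m\in\add M$. If $X\in\CM\La$, then each $X_i$ is in $\CM\La$, and the sequences give an $M$-resolution in $\sCM\La$. This proves the only if part.

Conversely, every finitely generated $\End_\La(M)$-module has a second syzygy of the form $\Hom_\La(M,X)$. If $g$ is the self-injective dimension of $\La$, then $X_g\in\CM\La$ by dimension shifting. Hence $\gldim\End_\La(M)\leq m+g+2$.
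\end{proof}

Let $\Ga$ be a connective dg algebra. Its global dimension is the supremum of the projective dimensions of the finitely presented $H^0\Ga$-modules \cite[Definition 2.5]{H}. We only need that a dg module $Y$ of finite projective dimension satisfies $\Hom_{\rD(\Ga)}(Y,S[i])=0$ for $S\in\md H^0\Ga$ and $i\gg0$, and that such dg modules are closed under cones and shifts.

\begin{Lem}\label{dg}
Let $\T=H^0\C$ for a pretriangulated dg category $\C$. Let $M,X\in\T$, and suppose that $\Ga=\C(M,M)^{\leq0}$ has finite global dimension. Assume one of the following.
\begin{enumerate}
\item $X$ is the cocone of a morphism in $\add M$.
\item $\C(M,X)^{\leq0}$ has finite dimensional total cohomology.
\end{enumerate}
Then in the minimal $M$-resolution of $X$ there is $m$ such that $\Hom_\T(M,X_m[-j])=0$ for all $j\geq0$.
\end{Lem}
\begin{proof}
Put $Y_i=\C(M,X_i)^{\leq0}$ and $P_i=\C(M,M_i)^{\leq0}$. We first observe that $Y_0$ has finite projective dimension. In case (2) it is an iterated extension of shifts of objects of $\md H^0\Ga$. In case (1), let $X$ be the cocone of $h\colon M'\to M''$. Truncating the triangle gives triangles
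\[ Y_0\to\C(M,M')^{\leq0}\to Y, \qquad Y\to\C(M,M'')^{\leq0}\to\Cok\Hom_\T(M,h) \]
in $\rD(\Ga)$, and the claim follows.

Since $H^0P_i\to H^0Y_i$ is surjective, there are triangles $Y_{i+1}\to P_i\to Y_i$ in $\rD(\Ga)$; compare \cite[Lemma 5.12]{H}. Let $S$ be the quotient of $H^0\Ga$ by its radical. We have $\Hom(P_i,S[j])=0$ for $j\neq0$, and $\Hom(Y_i,S)\to\Hom(P_i,S)$ is bijective by minimality. Therefore
\[ \Hom(Y_0,S[i])\simeq\Hom(Y_i,S)\simeq\Hom(P_i,S). \]
So there is $m$ such that $M_i=0$ for all $i\geq m$. Then $X_{m+j}\simeq X_m[-j]$ for $j\geq0$, and the approximation of this object is zero.
\end{proof}

\subsection{The obstruction}
We call $M\in\T$ {\it $\tau$-invariant} if there is a linear form $t\colon\Hom_\T(M,M[1])\to k$ such that
\[ \Hom_\T(X,M[1])\times\Hom_\T(M,X)\longrightarrow k,\qquad (u,v)\mapsto t(uv) \]
is a perfect pairing for every $X\in\T$. If $\T$ has a Serre functor $\tau[1]$, this means that $\tau M\simeq M$. The following is a triangulated form of a standard argument in relative homological algebra \cite{AS}.

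\begin{Lem}\label{obs}
Suppose that every object of $\add M$ is $\tau$-invariant. If $X\in\T$ has a finite $M$-resolution, then $X\in\add M$.
\end{Lem}
\begin{proof}
By induction on the length we may assume that $X_1\in\add M$. Let $u\colon X\to X_1[1]$ be the connecting morphism. Every $v\colon X_1\to X$ factors through the approximation $M_0\to X$, so $uv=0$. Since $X_1$ is $\tau$-invariant, we get $u=0$. Thus $X$ is a direct summand of $M_0$.
\end{proof}

\section{A non-commutative elliptic curve}
From now on $k$ has characteristic not $2$, and $L/k$ is a Galois extension with group $S_3$. Write $L$ as the splitting field of a monic irreducible cubic $f\in k[x]$, with roots $\lambda_1,\lambda_2,\lambda_3$. We put
\[ \delta=(\lambda_1-\lambda_2)(\lambda_2-\lambda_3)(\lambda_3-\lambda_1),\qquad K_2=k(\delta),\qquad K_3=k(\lambda_3). \]
Thus $[K_i:k]=i$, and $g(\delta)=\sgn(g)\delta$ for $g\in S_3$.

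Let $E$ be the elliptic curve $y^2=f(x)$, let $p\colon E\to\PP^1$ be the projection to $x$, and let $\iota$ be the involution $y\mapsto-y$. Consider the sheaf of algebras
\[ \B=p_\ast\cO_E\oplus(p_\ast\cO_E)j, \qquad j^2=\delta^2, \quad ja=\iota(a)j \ \text{ for } a\in p_\ast\cO_E \]
on $\PP^1_k$. We denote by $\cH$ the category of coherent $\B$-modules. For a finite dimensional $k$-algebra $G$, we denote by $\cH_G$ the category of coherent $\B\otimes_kG$-modules. We write $X(n)=X\otimes\cO_{\PP^1}(n)$, and call an object a {\it bundle} if it is locally free over $\PP^1$.

\subsection{Invariance under the Auslander-Reiten translation}
An object of $\cH$ is a coherent sheaf on $E$ with an $\iota$-semilinear operator $j$ whose square is $\delta^2$. Let $\tau$ be the autoequivalence which replaces $j$ by $-j$. For $X,Y\in\cH$, conjugation by $j$ is an involution of $\Ext^i_E(X,Y)$. Its invariant part is $\Ext^i_\cH(X,Y)$, and its anti-invariant part is $\Ext^i_\cH(X,\tau Y)$. Since $\iota$ acts on $H^1(E,\cO_E)$ by $-1$, it follows that $\cH$ is hereditary and has the Serre duality
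\begin{equation}\label{serre}
D\Ext^1_\cH(X,Y)\simeq\Hom_\cH(Y,\tau X).
\end{equation}
The same holds for $\cH_F$, for any finite field extension $F/k$.

The next result is an instance of the theory in \cite{Kus}. We include a proof.
\begin{Prop}\label{tubes}
\begin{enumerate}
\item We have $\tau X\simeq X$ for every $X\in\cH$.
\item For every indecomposable $X\in\cH$ there is an exact sequence $0\to X\to X'\to X\to0$ in which $X'$ is indecomposable.
\end{enumerate}
\end{Prop}
\begin{proof}
We first show that there is only one simple object supported at each closed point $q\in\PP^1$. If $p$ is unramified over $q$, then the fibre of $\B$ at $q$ is a quaternion algebra. Otherwise the residue field $\kappa$ of $q$ is isomorphic to $k$ or $K_3$, and the fibre of $\B$ modulo its radical is $\kappa[j]/(j^2-\delta^2)$. This is a field since $[\kappa:k]$ is odd.

Hence $\tau$ fixes each simple object, and clearly $\tau\B\simeq\B$. These objects span $K_0(\cH)\otimes\Q$, because the generic fibre of $\B$ is a simple algebra. So $\tau$ acts trivially on $K_0(\cH)\otimes\Q$. By \eqref{serre} the Euler form satisfies $\chi(X,X)=-\chi(X,\tau X)=-\chi(X,X)$. Therefore $\Ext^1_\cH(X,X)\neq0$ for every non-zero $X\in\cH$.

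The Harder-Narasimhan filtration of $X\in\cH$ as a sheaf on $E$ is preserved by $j$, and it splits in $\cH$ by \eqref{serre}. So each indecomposable object lies in the category $\cH_\mu$ of semistable objects of some slope $\mu\in\Q\cup\{\infty\}$. This is an abelian length category which is closed under extensions and under $\tau$. If $S$ is simple in $\cH_\mu$, then $\Hom(S,\tau S)\simeq D\Ext^1(S,S)\neq0$, and thus $\tau S\simeq S$.

Consequently $\Ext^1(S,S')\simeq D\Hom(S',S)$ for all simple objects $S,S'$ of $\cH_\mu$. By Gabriel's characterization of uniserial categories \cite{Ga}, see also \cite[Section 1]{CK}, the hereditary length category $\cH_\mu$ is a coproduct of homogeneous tubes. That is, its indecomposable objects are uniserial, and for each simple $S$ and each $l\geq1$ there is exactly one such object $S^{(l)}$ of length $l$ with socle $S$. All of its composition factors are isomorphic to $S$. This gives $\tau S^{(l)}\simeq S^{(l)}$ and an exact sequence $0\to S^{(l)}\to S^{(2l)}\to S^{(l)}\to0$.
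\end{proof}

\subsection{Tilting bundles over two extensions}
An object is {\it tilting} if it has no higher self-extensions and generates the bounded derived category as a thick subcategory. By the above proof $\cH$ has no tilting object. This changes after extending scalars.

\begin{Prop}\label{tilt}
Both $\cH_{K_2}$ and $\cH_{K_3}$ have a tilting bundle.
\end{Prop}

We use the following description from \cite{GL}. Over $L$, the element $j/\delta$ identifies $\cH_L$ with the category of $\iota$-equivariant sheaves on $E_L$. This is the category $\coh\XX$ for the weighted projective line $\XX$ with weight $2$ at $\lambda_1,\lambda_2,\lambda_3$ and $\lambda_4=\infty$. The line bundles $\cO(\vec x)$ are indexed by the abelian group generated by $\vec x_1,\ldots,\vec x_4$ with the relations $2\vec x_1=\cdots=2\vec x_4=:\vec c$. We put $\deg\vec x_i=1$. We have $\Hom(\cO(\vec x),\cO(\vec y))\neq0$ if and only if $\vec y-\vec x\geq0$, meaning that it is a non-negative combination of the $\vec x_i$. The functor $\tau$ is the twist by
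\[ \vec\omega=\vec x_1+\vec x_2-\vec x_3-\vec x_4. \]
There are two simple sheaves at each $\lambda_i$. Exactly one of them is a quotient of $\cO(\vec x)$, and it is determined by the parity of the coefficient of $\vec x_i$ in $\vec x$.

An element $g\in S_3$ multiplies $j/\delta$ by $\sgn(g)$. So its action on $\cH_L$ is given on line bundles by
\begin{equation}\label{galois}
g\cdot\cO(\vec x)\simeq\begin{cases}\cO(g\vec x)&\text{if $g$ is even},\\ \cO(g\vec x+\vec\omega)&\text{if $g$ is odd},\end{cases}
\end{equation}
where $g$ permutes $\vec x_1,\vec x_2,\vec x_3$ and fixes $\vec x_4$.

\begin{proof}[Proof of \ref{tilt}]
Let $F=K_2$ or $K_3$. It is enough to find a tilting bundle $T\in\cH_L$ such that $\add T$ is stable under $\Gal(L/F)$. Indeed, let $U\in\cH_F$ be obtained from $T$ by restricting scalars. Then $U\otimes_FL\in\add T$, so $\Ext^1(U,U)=0$. Also, each $Y\in\cH_F$ is a direct summand of the restriction of $Y\otimes_FL$, so $Y\in\thick U$.

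For $F=K_2$ the Galois group consists of the even permutations. Thus we may take the canonical tilting bundle $\bigoplus_{0\leq\vec x\leq\vec c}\cO(\vec x)$ of \cite{GL}.

For $F=K_3$ the Galois group is generated by $s=(1\,2)$. Put
\[ T_0=\cO(\vec x_1)\oplus\cO(\vec x_1+\vec x_3-\vec x_4)\oplus\cO(\vec x_1+\vec x_3)\oplus\cO(\vec x_1+\vec x_4). \]
We have $\vec x_2+\vec\omega=\vec x_1+\vec x_3-\vec x_4$. So by \eqref{galois}, $s$ exchanges the first two summands and the last two summands. For summands $\cO(\vec x)$ and $\cO(\vec y)$ of $T_0$, the element $\vec x+\vec\omega-\vec y$ has odd coefficients at $\vec x_1$ and $\vec x_2$, and has degree at most $1$. Thus it is not $\geq0$, and $\Ext^1(T_0,T_0)=0$ by \eqref{serre}.

For $i=1,2$ there is exactly one simple sheaf $S_i$ at $\lambda_i$ which is a quotient of $T_0$. Hence $S=S_1\oplus S_2$ is stable under $s$. We claim that $\U=\thick(T_0\oplus S)$ is the whole of $\Db(\cH_L)$. Each of the first two summands of $T_0$ maps to each of the last two, and the four cokernels are the four simple sheaves at $\lambda_3$ and $\lambda_4$. So $\U$ contains these, and hence also $\cO(\vec x_1+\vec c)$. For $i=1,2$ there is a map $\cO(\vec x_1)\to\cO(\vec x_1+\vec c)$ whose cokernel has length $2$ and has the two simple sheaves at $\lambda_i$ as composition factors. One of them is $S_i$, so both lie in $\U$. It follows that $\U$ contains all line bundles, which proves the claim.

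Now consider the exact sequence $0\to T_1\to\Hom(T_0,S)\otimes_LT_0\to S\to0$. The bundle $T=T_0\oplus T_1$ is stable under $s$ and generates $\Db(\cH_L)$. We have $\Ext^1(T_0,T_1)=0$ by construction, so $\Ext^1(T_0,T)=0$. Since $T_1$ is a subobject of an object of $\add T_0$ and $\cH_L$ is hereditary, we also get $\Ext^1(T_1,T)=0$. Thus $T$ is tilting.
\end{proof}

\section{Embedding the curve into a finite dimensional algebra}
The aim of this section is to prove the following result.
\begin{Thm}\label{emb}
There are a finite dimensional $k$-algebra $A$ of finite global dimension, bundles $V,W\in\cH$, and algebra maps $A\to\End_\cH(V)$ and $A\to\End_\cH(W)$, such that
\[ I=\RHom_\cH(V,-)\colon\Db(\cH)\longrightarrow\Db(\md A) \]
is fully faithful, with left adjoint $-\lotimes_AV$ and right adjoint $-\lotimes_AW[-2]$. These properties are preserved under finite separable extensions of $k$.
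\end{Thm}

\subsection{An exceptional module}
We first construct the algebra which allows us to combine the two tilting bundles.
\begin{Prop}\label{G}
There are a finite dimensional $k$-algebra $G$ with orthogonal idempotents $1=e_1+e_2+e_3$ and a module $Z\in\md G$ satisfying the following.
\begin{enumerate}
\item We have $e_iGe_j=0$ for $i>j$. The algebras $F_i=e_iGe_i$ are $F_1\simeq F_3\simeq K_2$ and $F_2\simeq K_3$.
\item $\RHom_G(Z,Z)=k$.
\item $\RHom_G(Z,G)\simeq Z^\dagger[-2]$ for a left $G$-module $Z^\dagger$.
\end{enumerate}
\end{Prop}
\begin{proof}
We work over $L$ and then descend. The group $S_3$ acts semilinearly on $L^3$ by $(gr)_{g(i)}=g(r_i)$, and it preserves $R=\{r\in L^3\mid r_1+r_2+r_3=0\}$. By Galois descent $R$ has a basis $r',r''$ of invariant vectors. Put
\[ r^+=r'+\delta r'',\qquad r^-=r'-\delta r''. \]
These form a basis of $R$. They are fixed by the even permutations and exchanged by the odd ones. Since a $3$-cycle fixes the non-zero vector $r^\pm$, all three of its coordinates are non-zero.

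Consider the quiver with seven vertices $u_\pm$, $v_1,v_2,v_3$, $w_\pm$ and twelve arrows
\[ u_\epsilon\xrightarrow{\ \alpha_{\epsilon i}\ }v_i\xrightarrow{\ \beta_{i\eta}\ }w_\eta \qquad (\epsilon,\eta\in\{+,-\},\ 1\leq i\leq3). \]
We compose paths from left to right, and identify the span of the three paths $\alpha_{\epsilon i}\beta_{i\eta}$ from $u_\epsilon$ to $w_\eta$ with $L^3$. Let $G_L$ be the path algebra over $L$ modulo the subspaces
\[ R_{\epsilon\eta}=\begin{cases}R&\text{if }\epsilon=\eta,\\ Lr^\eta&\text{if }\epsilon\neq\eta.\end{cases} \]
Let $Z_L$ be the representation which is $L$ at each vertex and the identity on each arrow. It is a $G_L$-module since $R_{\epsilon\eta}\subset R$.

Let $S_3$ act on the indices $i$ by permutation and on the indices $\pm$ through the sign. This gives compatible semilinear actions on $G_L$ and $Z_L$, and we define $G$ and $Z$ as the invariants. Then $G\otimes_kL=G_L$ and $Z\otimes_kL=Z_L$. Let $e_1,e_2,e_3$ be the sums of the idempotents at the vertices $u_\epsilon$, $v_i$, $w_\eta$, respectively. Then (1) holds, and we may check (2) and (3) over $L$.

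Write $P_x$ for the indecomposable projective $G_L$-module at a vertex $x$. We claim that there is a projective resolution
\begin{equation}\label{res}
0\longrightarrow P_{w_+}\oplus P_{w_-}\longrightarrow P_{v_1}\oplus P_{v_2}\oplus P_{v_3}\longrightarrow P_{u_+}\oplus P_{u_-}\longrightarrow Z_L\longrightarrow0,
\end{equation}
in which the generator of $P_{w_\eta}$ is sent to $(r^\eta_i\beta_{i\eta})_i$, and that of $P_{v_i}$ to $(\alpha_{+i},-\alpha_{-i})$. Exactness at the vertices $u_\epsilon$ and $v_i$ is clear. At $w_\eta$ the sequence is
\[ 0\longrightarrow L\xrightarrow{\ r^\eta\ }L^3\longrightarrow L^3/R\oplus L^3/Lr^\eta\longrightarrow L\longrightarrow0 \]
up to signs. This is exact since $Lr^\eta\subset R$.

Applying $\Hom(-,Z_L)$ to the projective terms of \eqref{res} gives $L^2\to L^3\to L^2$. The first map has image $L(1,1,1)$, and the second one is $y\mapsto(\sum_ir_i^\eta y_i)_\eta$. Since $r^+,r^-$ form a basis of $R$, the second map is surjective with kernel $L(1,1,1)$. This proves (2).

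For (3) we apply $\Hom(-,P_x)$, and show that the cohomology lies in degree $2$. For $x=w_\eta$ the first two terms are zero. For $x=v_i$ we get $0\to L\to L^2$, and the map is injective since $r^\eta_i\neq0$. For $x=u_\epsilon$ we get
\[ L\xrightarrow{\ \pm(1,1,1)\ }L^3\longrightarrow L^3/R_{\epsilon+}\oplus L^3/R_{\epsilon-}, \]
where the $\eta$-component of the second map is $y\mapsto(r^\eta_iy_i)_i$. For $\eta\neq\epsilon$ this component has kernel $L(1,1,1)$, because $R_{\epsilon\eta}=Lr^\eta$ and all $r_i^\eta$ are non-zero. So the complex is exact in degrees $0$ and $1$.
\end{proof}

\subsection{The embedding}
Let $G$ and $Z$ be as in \ref{G}. By \ref{tilt} we can choose tilting bundles $U_i\in\cH_{F_i}$ for $i=1,2,3$. For integers $n_1,n_2,n_3$ we put
\[ T=\bigoplus_{i=1}^3U_i(n_i)\otimes_{F_i}e_iG\ \in\ \cH_G. \]

\begin{Lem}\label{T}
If $n_1\gg n_2\gg n_3$, then $T$ is a tilting object of $\cH_G$, and $A=\End_{\cH_G}(T)$ has finite global dimension.
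\end{Lem}
\begin{proof}
By adjunction we have
\[ \RHom_{\cH_G}\bigl(U_i(n_i)\otimes_{F_i}e_iG,\ U_j(n_j)\otimes_{F_j}e_jG\bigr)=\RHom_{\cH_{F_i}}\bigl(U_i,\ U_j(n_j-n_i)\otimes_{F_j}e_jGe_i\bigr). \]
This is $0$ for $j>i$, and it is $\End(U_i)$ for $j=i$. For $j<i$ it is concentrated in degree $0$ by Serre vanishing, since $U_i$ is a bundle and $n_j-n_i\gg0$. So $T$ has no higher self-extensions, and $A$ is triangular with diagonal blocks $\End(U_i)$. Each block is the endomorphism algebra of a tilting object in a hereditary category, so it has global dimension at most $2$ \cite{HRS}. Hence $\gldim A<\infty$.

Let $0\neq Y\in\cH_G$, and let $i$ be minimal such that $Ye_i\neq0$. The source of the map $Ye_i\otimes_{F_i}e_iG\to Y$ lies in $\thick T$ since $U_i(n_i)$ is tilting. Its kernel and cokernel are annihilated by $e_1,\ldots,e_i$. By descending induction on $i$ we get $Y\in\thick T$.
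\end{proof}

\begin{proof}[Proof of \ref{emb}]
By \ref{T}, the functors $\RHom_{\cH_G}(T,-)$ and $-\lotimes_AT$ are mutually inverse equivalences between $\Db(\cH_G)$ and $\Db(\md A)$. The algebra $G$ has finite global dimension by \ref{G}(1). Consider the functor
\[ -\otimes_kZ\colon\Db(\cH)\longrightarrow\Db(\cH_G). \]
It has the left adjoint $-\lotimes_GDZ$, and by \ref{G}(3) it has the right adjoint $\RHom_G(Z,-)\simeq-\lotimes_GZ^\dagger[-2]$. It is fully faithful by \ref{G}(2). Put
\[ V=T\otimes_GDZ,\qquad W=T\otimes_GZ^\dagger. \]
By the form of $T$, these tensor products agree with the derived ones and are bundles. The algebra $A$ acts on both of them. The composite of $-\otimes_kZ$ with the tilting equivalence is $\RHom_\cH(V,-)$, and its adjoints are as stated. Every step commutes with finite separable extensions of $k$.
\end{proof}

\section{The singularity category}
Let $A$, $V$, $W$ and $I$ be as in \ref{emb}. Choose $n>0$ such that $\Ext^1_\cH(V,W(n))=0$. Then $N=\Hom_\cH(V,W(n))$ is an $(A,A)$-bimodule, and we define our algebra as the trivial extension
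\begin{equation}\label{Lambda}
\La=A\oplus N.
\end{equation}
We denote by $\sigma=(n)[3]$ the autoequivalence $X\mapsto X(n)[3]$ of $\Db(\cH)$.

\begin{Thm}\label{orbit}
The algebra $\La$ is Iwanaga-Gorenstein. There is a dense triangle functor $\pi\colon\Db(\cH)\to\sg\La$ such that $\pi\sigma\simeq\pi$ and
\[ \Hom_{\sg\La}(\pi X,\pi Y)\simeq\bigoplus_{i\in\Z}\Hom_{\Db(\cH)}(X,\sigma^iY), \]
where the summand for $i=0$ is embedded by $\pi$. The same holds for $\La\otimes_kF$ and $\cH_F$, for every finite separable extension $F/k$.
\end{Thm}

We grade $\La$ by $\deg A=0$ and $\deg N=1$. We write $\sg^\Z\La$ for the graded singularity category and $\langle1\rangle$ for the degree shift. The following is the case of \cite[Theorems 1.2 and 1.4]{MY} which we need.

\begin{Thm}[\cite{MY}]\label{MY}
Let $A$ be a finite dimensional algebra of finite global dimension, let $N$ be a finite dimensional bimodule, and put $\Phi=-\lotimes_AN$. Let $\U\subset\Db(\md A)$ be an admissible subcategory. Suppose that $\Phi$ restricts to an autoequivalence of $\U$ and vanishes on $\U^\perp=\{Y\mid\Hom(\U,Y)=0\}$. Then the trivial extension $\La=A\oplus N$ is Iwanaga-Gorenstein, and regarding $A$-modules as $\La$-modules in degree $0$ gives an equivalence $\U\xrightarrow{\simeq}\sg^\Z\La$.
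\end{Thm}

\begin{proof}[Proof of \ref{orbit}]
Let $\U$ be the essential image of $I$, which is admissible by \ref{emb}. Let $I^!=-\lotimes_AW[-2]$ be the right adjoint of $I$. By the choice of $n$ we have, for $Y\in\Db(\md A)$,
\[ \Phi(Y)=Y\lotimes_A\RHom_\cH(V,W(n))\simeq\RHom_\cH(V,Y\lotimes_AW(n))=I\bigl((I^!Y)(n)[2]\bigr). \]
So $\Phi$ vanishes on $\U^\perp$, and it acts on $\U\simeq\Db(\cH)$ as $(n)[2]$. By \ref{MY}, the algebra $\La$ is Iwanaga-Gorenstein and $\Db(\cH)\simeq\sg^\Z\La$.

For $Y\in\Db(\md A)$ there is a natural triangle $\Phi(Y)\langle-1\rangle\to Y\lotimes_A\La\to Y$ of complexes of graded $\La$-modules, whose middle term is perfect. Thus $Y\langle1\rangle\simeq\Phi(Y)[1]$ in $\sg^\Z\La$, which means that $\langle1\rangle$ corresponds to $\sigma$. Let $\pi$ be the composite of $\Db(\cH)\simeq\sg^\Z\La$ with the functor forgetting the grading. A stable morphism between graded Cohen-Macaulay modules is uniquely a sum of homogeneous ones, and this gives the formula for morphisms.

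It remains to show that $\pi$ is dense; compare \cite{Ke}. Since $\cH$ is hereditary and $\pi\sigma\simeq\pi$, each object in the image is isomorphic to $\pi Y$, where $Y=Y_0\oplus Y_1[1]\oplus Y_2[2]$ with $Y_r\in\cH$. For such $Y$ and for $X\in\cH$ we have $\Hom(X,\sigma^iY)=0$ unless $i=0$. Therefore
\begin{equation}\label{ff}
\pi\colon\Hom(X,Y_0\oplus Y_1[1]\oplus Y_2[2])\xrightarrow{\ \simeq\ }\Hom(\pi X,\pi Y_0\oplus\pi Y_1[1]\oplus\pi Y_2[2]).
\end{equation}
So the essential image of $\pi$ is closed under cones of morphisms whose source is a shift of $\pi X$ with $X\in\cH$. Every object in the image is a finite direct sum of such sources, so by the octahedral axiom the image is closed under all cones. It contains the simple $\La$-modules, as these are gradable. Hence it is the whole of $\sg\La$.

The proof only uses \ref{emb} and the fact that $\cH$ is hereditary, so it also applies over $F$.
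\end{proof}

By \eqref{ff}, the restriction of $\pi$ to $\cH$ is fully faithful. In particular $\sg\La$ has infinitely many indecomposable objects.

\begin{Prop}\label{inv}
Every object of $\Db(\cH)$, and every object of $\sg\La$, is $\tau$-invariant.
\end{Prop}
\begin{proof}
Each $X\in\Db(\cH)$ is a direct sum of shifts of objects of $\cH$. So the first assertion follows from \eqref{serre} and \ref{tubes}(1). Let $t\colon\Hom(X,X[1])\to k$ be the corresponding linear form. We identify $\Db(\cH)$ with $\sg^\Z\La$, and extend $t$ to $\Hom(\pi X,\pi X[1])$ by zero on the components of non-zero degree. For $Y\in\Db(\cH)$ we have
\[ \Hom(\pi Y,\pi X[1])=\bigoplus_{i\in\Z}\Hom(Y\langle i\rangle,X[1]),\qquad \Hom(\pi X,\pi Y)=\bigoplus_{i\in\Z}\Hom(X,Y\langle i\rangle). \]
Composition respects the grading. So the pairing defined by $t$ is the orthogonal sum of the perfect pairings between the $i$-th summands. Since $\pi$ is dense, the second assertion follows.
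\end{proof}

\section{Non-existence of resolutions}
We can now prove the main result.
\begin{Thm}\label{main}
The Iwanaga-Gorenstein algebra $\La$ in \eqref{Lambda} has the following properties.
\begin{enumerate}
\item $\repdim(\CM\La)=\infty$.
\item For every non-zero $M\in\sg\La$, the dg algebra $\REnd_{\sg\La}(M)^{\leq0}$ has infinite global dimension. This holds for any dg enhancement of $\sg\La$.
\item $\repdim(\CM(\La\otimes_kF))<\infty$ for $F=K_2$ and for $F=K_3$.
\end{enumerate}
\end{Thm}
\begin{proof}
(1) Suppose that $M\in\CM\La$ satisfies $\La\in\add M$ and $\gldim\End_\La(M)<\infty$. By \ref{classical} every object of $\sg\La$ has a finite $M$-resolution. By \ref{inv} and \ref{obs} we get $\sg\La=\add M$. This is impossible, since $\sg\La$ has infinitely many indecomposable objects.

(2) We first show that every non-zero $X\in\sg\La$ satisfies
\begin{equation}\label{neg}
\Hom(X,X[-3i])\neq0\quad\text{for all } i\geq0.
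\end{equation}
We may assume that $X=\pi Y$ with $0\neq Y\in\cH$. Then $X[-3i]\simeq\pi(Y(ni))$. Take a section of $\cO_{\PP^1}(ni)$ which does not vanish at some point of the support of $Y$. It gives a non-zero map $Y\to Y(ni)$, and \eqref{neg} follows from \eqref{ff}.

Now let $M\neq0$, and suppose that $\REnd_{\sg\La}(M)^{\leq0}$ has finite global dimension. Let $X$ be the cocone of a morphism in $\add M$, and take its minimal $M$-resolution. By \ref{dg} there is $m$ such that $\Hom(M,X_m[-j])=0$ for all $j\geq0$. The objects $M'$ such that $\Hom(M',X_m[-j])=0$ for $j\gg0$ form a thick subcategory, and $X_m\in\thick M$. So $\Hom(X_m,X_m[-j])=0$ for $j\gg0$, and $X_m=0$ by \eqref{neg}. Then $X\in\add M$ by \ref{inv} and \ref{obs}.

We have shown that $\add M$ is closed under cocones. In particular it is closed under $[-1]$. As it has only finitely many indecomposable objects, it is also closed under $[1]$, and hence under extensions. It therefore contains $\pi Y$ for some indecomposable $Y\in\cH$. Applying \ref{tubes}(2) repeatedly, we find infinitely many non-isomorphic indecomposable $Y'\in\cH$ with $\pi Y'\in\add M$. This is a contradiction, since $\pi$ is fully faithful on $\cH$.

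(3) Let $U\in\cH_F$ be a tilting bundle as in \ref{tilt}, and put $M=\pi U\in\sg(\La\otimes_kF)$. By \ref{classical} it is enough to show that $\pi Y[r]$ has an $M$-resolution of length at most $4$, for all $Y\in\cH_F$ and $0\leq r\leq2$. By \eqref{ff}, the functor $\pi$ takes a right $\add U$-approximation of $Y[r]$ to a right $\add M$-approximation.

Let $h\colon U'\to Y$ be a right $\add U$-approximation. Its cocone is $\Ker h\oplus(\Cok h)[-1]$. We have $\Ext^1(U,\Ker h)=0$ since $h$ is an approximation, and $\Ext^1(\Ker h,U)=0$ since $\cH_F$ is hereditary. Thus $\Hom(U,\Ker h)$ is an $\End(U)$-module of finite projective dimension with no higher extensions to $\End(U)$. It is therefore projective, and $\Ker h\in\add U$. We now obtain the bounds in turn.
\begin{itemize}
\item If $\Ext^1(U,Y)=0$, then $\RHom(U,\Cok h)=0$, so $\Cok h=0$. Hence $\pi Y$ has a resolution of length at most $1$.
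\item The cocone of an approximation of $Y[1]$ is an object $Y'\in\cH_F$ with $\Ext^1(U,Y')=0$. So the length for $\pi Y[1]$ is at most $2$.
\item The approximation of $Y[2]$ is zero, with cocone $Y[1]$. So the length for $\pi Y[2]$ is at most $3$.
\item We have $\pi(\Cok h)[-1]\simeq\pi((\Cok h)(n))[2]$. So the length for an arbitrary $\pi Y$ is at most $4$. \qedhere
\end{itemize}
\end{proof}

\begin{Ex}
Let $k=\Q$ and $f=x^3-2$. Then $K_2=\Q(\sqrt{-3})$ and $K_3\simeq\Q(\sqrt[3]{2})$, and $\B$ is an order in the quaternion algebra $(-3,x^3-2)$ over $\Q(x)$. The resulting $\Q$-algebra $\La$ has $\repdim(\CM\La)=\infty$, while this number is finite for both $\La\otimes\Q(\sqrt{-3})$ and $\La\otimes\Q(\sqrt[3]{2})$.
\end{Ex}

We next turn to the admissible subcategory. Note that $A$ itself gives a connective resolution of $\Db(\md A)$.
\begin{Thm}\label{adm}
The category $\Db(\cH)$ is equivalent to an admissible subcategory of $\Db(\md A)$, and none of its objects gives a connective resolution.
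\end{Thm}
\begin{proof}
The first assertion is \ref{emb}. Suppose that $M\in\Db(\cH)$ gives a connective resolution $\Ga=\REnd(M)^{\leq0}$. Since $\Ga$ localizes onto $\Db(\cH)$, the evaluation map $\RHom(M,X)\lotimes_\Ga M\to X$ is an isomorphism for every $X$. Let
\[ \varepsilon_X\colon\RHom(M,X)^{\leq0}\lotimes_\Ga M\longrightarrow X \]
be the map it induces on the truncation. This is an isomorphism for $X\in\add M$, and also whenever $\RHom(M,X)$ is concentrated in non-positive degrees.

Let $X=\B[r]$ with $r\gg0$, so that $\varepsilon_X$ is an isomorphism, and take its minimal $M$-resolution. The truncations form triangles as in the proof of \ref{dg}. So by induction each $\varepsilon_{X_i}$ is an isomorphism. By \ref{dg} we have $\RHom(M,X_m)^{\leq0}=0$ for some $m$, and hence $X_m=0$. Now \ref{inv} and \ref{obs} show that $\B[r]\in\add M$ for all $r\gg0$. This is impossible since $M$ is a bounded complex.
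\end{proof}

\section{Self-injective dimension at most two}
We end with the positive result. Its proof follows Iyama's \cite{Iy}, with each submodule replaced by its Cohen-Macaulay closure.

\begin{Thm}\label{two}
Let $\La$ be an artin algebra of self-injective dimension at most $2$ on each side. Then every $M\in\CM\La$ is a direct summand of some $N\in\CM\La$ such that $\gldim\End_\La(N)<\infty$. In particular, $\repdim(\CM\La)<\infty$.
\end{Thm}
\begin{proof}
For a morphism $h$ in $\CM\La$ and $i>0$ we have $\Ext^i_\La(\Ker h,\La)\simeq\Ext^{i+2}_\La(\Cok h,\La)=0$. So $\CM\La$ is closed under kernels. It follows that intersections and inverse images of Cohen-Macaulay submodules of Cohen-Macaulay modules are again Cohen-Macaulay. Hence each submodule $Y$ of $X\in\CM\La$ is contained in a smallest Cohen-Macaulay submodule $\overline{Y}$, and $h(\overline{Y})\subset\overline{h(Y)}$ for every morphism $h\colon X\to X'$ in $\CM\La$.

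We say that $X\in\CM\La$ is {\it covered} by $M'\in\CM\La$ if $X=\overline{Y}$, where $Y$ is the sum of the images of all maps $M'\to X$. This relation is transitive, and the modules covered by $M'$ are closed under finite direct sums and direct summands.

Put $M_0=M$ and $M_{i+1}=\overline{J_iM_i}\subset M_i$, where $J_i$ is the radical of $\End_\La(M_i)$. Then $M_{i+1}$ is stable under $\End_\La(M_i)$ and is covered by $M_i$. If $M_i\neq0$, there is a non-zero $s\in\End_\La(M_i)$ such that $sJ_i=0$. Then $M_{i+1}\subset\Ker s\neq M_i$. So $M_m=0$ for some $m$.

Put $N=M_0\oplus\cdots\oplus M_m$ and $\C_i=\add(M_i\oplus\cdots\oplus M_m)$. Let $X$ be an indecomposable object of $\C_i$ which is not in $\C_{i+1}$. It is a direct summand of $M_i$, so $X'=X\cap M_{i+1}$ is a direct summand of $M_{i+1}$. The inclusion $X'\to X$ is a radical map since $X\notin\C_{i+1}$. Conversely, let $h\colon Y\to X$ be a radical map with $Y\in\C_i$. Every composite $M_i\to Y\to X\subset M_i$ lies in $J_i$, and $Y$ is covered by $M_i$. Hence $h(Y)\subset X'$.

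Thus $X'\to X$ is an injective right $\C_{i+1}$-approximation, and every radical map in $\C_i$ ending in $X$ factors through it. This says that $0=\C_m\subset\cdots\subset\C_0=\add N$ is a right rejective chain. By \cite[2.1]{Iy}, the algebra $\End_\La(N)$ is quasi-hereditary, and so it has finite global dimension.
\end{proof}

\begin{thebibliography}{IKWY}
\bibitem[Au]{Au} M. Auslander, {\it Representation dimension of Artin algebras}, Queen Mary College Mathematics Notes, 1971.
\bibitem[AS]{AS} M. Auslander and \O. Solberg, {\it Relative homology and representation theory I}, Comm. Algebra 21 (1993), 2995--3031.
\bibitem[BCSS]{BCSS} A. Beauville, J.-L. Colliot-Th\'el\`ene, J.-J. Sansuc, and P. Swinnerton-Dyer, {\it Vari\'et\'es stablement rationnelles non rationnelles}, Ann. of Math. 121 (1985), 283--318.
\bibitem[Bu]{Bu} R.-O. Buchweitz, {\it Maximal Cohen-Macaulay modules and Tate cohomology}, Math. Surveys Monogr. 262, Amer. Math. Soc., 2021.
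\bibitem[CK]{CK} X.-W. Chen and H. Krause, {\it Introduction to coherent sheaves on weighted projective lines}, arXiv:0911.4473.
\bibitem[DITV]{DITV} H. Dao, O. Iyama, R. Takahashi, and C. Vial, {\it Non-commutative resolutions and Grothendieck groups}, J. Noncommut. Geom. 9 (2015), 21--34.
\bibitem[Ef]{Ef} A. I. Efimov, {\it Wall finiteness obstruction for DG categories}, preprint.
\bibitem[ESS]{ESS} A. Elagin, J. Schneider, and E. Shinder, {\it Atomic decompositions for derived categories of $G$-surfaces}, arXiv:2512.05064.
\bibitem[Ga]{Ga} P. Gabriel, {\it Indecomposable representations II}, Symposia Mathematica XI, Academic Press, 1973, 81--104.
\bibitem[GL]{GL} W. Geigle and H. Lenzing, {\it A class of weighted projective curves arising in representation theory of finite dimensional algebras}, Lecture Notes in Math. 1273, Springer, 1987, 265--297.
\bibitem[H]{H} N. Hanihara, {\it Truncation of dg categories and connective resolutions}, arXiv:2610.08218.
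\bibitem[HRS]{HRS} D. Happel, I. Reiten, and S. O. Smal\o, {\it Tilting in abelian categories and quasitilted algebras}, Mem. Amer. Math. Soc. 120 (1996), no. 575.
\bibitem[Iy]{Iy} O. Iyama, {\it Finiteness of representation dimension}, Proc. Amer. Math. Soc. 131 (2003), 1011--1014.
\bibitem[IKWY]{IKWY} O. Iyama, M. Kalck, M. Wemyss, and D. Yang, {\it Frobenius categories, Gorenstein algebras and rational surface singularities}, Compos. Math. 151 (2015), 502--534.
\bibitem[Ke]{Ke} B. Keller, {\it On triangulated orbit categories}, Doc. Math. 10 (2005), 551--581.
\bibitem[Kus]{Kus} D. Kussin, {\it Weighted noncommutative regular projective curves}, J. Noncommut. Geom. 10 (2016), 1465--1540.
\bibitem[Kuz]{Kuz} A. Kuznetsov, {\it A simple counterexample to the Jordan-H\"older property for derived categories}, arXiv:1304.0903.
\bibitem[MY]{MY} H. Minamoto and K. Yamaura, {\it On finitely graded Iwanaga-Gorenstein algebras and the stable categories of their (graded) Cohen-Macaulay modules}, Adv. Math. 373 (2020), 107228; arXiv:1812.03746.
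\end{thebibliography}

\end{document}
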